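\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Dn}{\mathrm{Dn}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\range}{\mathrm{range}}
\newcommand{\con}{{}^\frown}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{On well-behaved categories and the scope of Kruskal's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a concrete category can preserve better-quasi-order without being well-behaved. This answers a question that McKay attributes to Thomas. The example is the binary tree with its injective convergent maps, and the trees that it structures are not even well-quasi-ordered. We deduce the latter from a converse to Kruskal's theorem. For any category with injective morphisms, the finitary structured trees coloured by five ordinals are well-quasi-ordered if and only if every bad sequence of finitely coloured objects has a witness among its colours.
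\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The classical theorems of better-quasi-order (bqo) theory allow colours. Nash-Williams' theorem on transfinite sequences \cite{NW68} and Laver's theorem on $\sigma$-scattered linear orders \cite{Laver} both say that a certain category $\OO$ \emph{preserves bqo}: if the colours come from a bqo, then the coloured objects form a bqo. To build new classes out of old ones, however, one uses a stronger property. A category is \emph{well-behaved} if, from any bad array of coloured objects, one can select a colour from each object so as to get a bad array of colours.

The main use of this property is in constructions along trees. A tree is \emph{$\OO$-structured} if the successors of each vertex form an object of $\OO$. Kruskal's theorem \cite{Kruskal} and Nash-Williams' theorem on infinite trees \cite{NW65} concern particular choices of $\OO$, and Pouzet \cite{Pouzet} uses such trees to encode algebras of operators. K\v{r}\'{i}\v{z} \cite{Kriz} proved that the $\OO$-structured trees are well-behaved whenever $\OO$ is well-behaved and has injective morphisms. McKay's theorem on $\sigma$-scattered partial orders \cite{McKay} rests on this result and inherits its hypothesis.

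McKay asks whether the stronger property is automatic, that is, whether every category that preserves bqo is well-behaved. He attributes the question to Thomas \cite{Thomas}. A positive answer would turn every preservation theorem into a tree theorem. There is some reason to hope for one, since other notions of good behaviour under colouring do coincide. K\v{r}\'{i}\v{z} and Thomas \cite{KT} reduce colouring by a well-quasi-order (wqo) to colouring by ordinals for a broad class of categories with finite objects. For hereditary classes of finite graphs, two colours are now known to suffice \cite{DL,DMT}.

We show that the answer is negative, and that the tree theorem itself fails under the weaker hypothesis. Let $\Omega$ be the set of $5$-tuples of countable ordinals, ordered coordinatewise. It is a bqo.

\begin{thm}\label{Thm:Example}
There is a concrete category $\DD$, with one countable object and injective morphisms, that preserves bqo and is not well-behaved. The $\Omega$-coloured $\DD$-structured trees of finite height contain an infinite antichain.
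\end{thm}

The antichain comes from a general theorem, which determines exactly the categories for which Kruskal's theorem holds. An object is \emph{finitely coloured} if its colouring has finite range. A tree is \emph{finitary} if it has finite height and the subtrees at the successors of any one vertex fall into finitely many isomorphism classes. When the objects of $\OO$ are finite, this just means that the tree is finite.

\begin{thm}\label{Thm:Converse}
The following are equivalent for a concrete category $\OO$ with injective morphisms.
\begin{enumerate}
\item\label{C1} The finitary $\Omega$-coloured $\OO$-structured trees are wqo.
\item\label{C2} For every wqo $Q$, the finitary $Q$-coloured $\OO$-structured trees are wqo.
\item\label{C3} For every wqo $Q$, the finitely coloured objects of $\OO(Q)$ are wqo.
\item\label{C4} For every quasi-order $Q$, every bad sequence of finitely coloured objects of $\OO(Q)$ has a witnessing bad array.
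\end{enumerate}
\end{thm}

Condition (\ref{C4}) is well-behavedness, restricted to sequences of finitely coloured objects. So the selection of witnesses, which enters the known proofs as a device, is forced by their conclusion. The table records whether the structured trees coloured by a bqo must be wqo.
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
Hypothesis on $\OO$ & Bounded height & Finitary & All \\ \hline\hline
well-behaved \cite{Kriz} & yes & yes & yes \\ \hline
preserves bqo & yes & no & no \\ \hline
\end{tabular}
\end{center}

The new implication in Theorem \ref{Thm:Converse} is (\ref{C1})$\Rightarrow$(\ref{C3}). We must imitate an arbitrary wqo of colours while using only a bqo, and we do this by self-reference. A colour is described by finitely many natural numbers, and each number is represented by an earlier tree of the antichain under construction. A morphism that fails on some colour then forces a comparison between two earlier trees. Tree embeddings may skip levels, and one coordinate of $\Omega$ serves to prevent this in the comparisons that matter.

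Two ingredients are borrowed. The implication (\ref{C3})$\Rightarrow$(\ref{C2}) is Nash-Williams' minimal bad sequence argument \cite{NW63}. The category $\DD$ is designed to imitate the order on sets in which $A\leq A'$ when every element of $A'$ lies above an element of $A$. This order is known to preserve bqo but to have an infinite antichain over Rado's wqo \cite{Rado}; see Jan\v{c}ar \cite{Jancar} and Marcone \cite{Marcone}. Our task there is to realise it by injective functions that are closed under composition.

The results have two limits. The morphisms of $\DD$ need not preserve order, so we do not settle the question for classes of partial orders with all embeddings as morphisms. Also, Theorem \ref{Thm:Converse} is a converse for sequences and finite colourings only.

Section \ref{Sec:Prelim} fixes the definitions. Section \ref{Sec:Easy} proves the routine implications of Theorem \ref{Thm:Converse}, and Section \ref{Sec:Encoding} proves the remaining one. In Section \ref{Sec:D} we construct $\DD$, and in Section \ref{Sec:Cors} we draw some consequences.

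\section{Preliminaries}\label{Sec:Prelim}
\subsection{Basic bqo theory}

For an infinite $M\subseteq\omega$, let $[M]^\omega$ be the space of infinite subsets of $M$ with the product topology. For $X\in[M]^\omega$ put $X^-=X\setminus\{\min X\}$.

\begin{defn}
Let $Q$ be a quasi-order.
\begin{itemize}
\item A sequence $(q_n)$ is \emph{bad} if $q_m\not\leq q_n$ whenever $m<n$. We call $Q$ a \emph{wqo} if it has no infinite bad sequence.
\item An \emph{array} is a continuous map $f:[M]^\omega\to Q$, where $Q$ is discrete. It is \emph{bad} if $f(X)\not\leq f(X^-)$ for all $X$. We call $Q$ a \emph{bqo} if it has no bad array.
\end{itemize}
\end{defn}

We regard a bad sequence $(q_n)$ as the bad array $X\mapsto q_{\min X}$, so every bqo is a wqo. In a wqo, every infinite sequence has an infinite increasing subsequence, and there is no infinite strictly decreasing sequence of downward closed sets. Finite products of wqos are wqos. We also use the following two theorems; see \cite{Simpson}.

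\begin{thm}[Galvin, Prikry \cite{GP}]\label{Thm:GP}
A continuous map from $[M]^\omega$ to a finite set is constant on $[N]^\omega$ for some infinite $N\subseteq M$.
\end{thm}

\begin{thm}[Nash-Williams \cite{NW65,NW68}]\label{Thm:NW}
Well-orders are bqo, and so are finite products and finite disjoint unions of bqos. If $Q$ is a bqo, then so is the set $Q^{<\omega}$ of finite sequences, where $\bar p\leq\bar q$ if $\bar p$ is termwise below a subsequence of $\bar q$.
\end{thm}

\begin{defn}
Let $\Dn(Q)$ be the set of downward closed subsets of $Q$, ordered by inclusion. Let $\Up(Q)$ be the set of all subsets of $Q$, where $A\leq A'$ if for every $a'\in A'$ there is $a\in A$ with $a\leq a'$.
\end{defn}

The next lemma is known, but its proof shows where the witness gets lost.

\begin{lemma}\label{Lem:Powers}
If $Q$ is a bqo, then $\Dn(Q)$ and $\Up(Q)$ are bqos.
\end{lemma}
\begin{proof}
Let $f$ be a bad array. In both cases we choose $g(X)$ as a function of the pair $(f(X),f(X^-))$, so that $g$ is continuous.

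For $\Dn(Q)$, choose $g(X)\in f(X)\setminus f(X^-)$. Since $g(X^-)$ belongs to the downward closed set $f(X^-)$, we have $g(X)\not\leq g(X^-)$.

For $\Up(Q)$, choose $g(X)\in f(X^-)$ lying above no element of $f(X)$. Then $g(X^-)$ lies above no element of $f(X^-)$, so again $g(X)\not\leq g(X^-)$.

In both cases $g$ is a bad array in $Q$, a contradiction.
\end{proof}

In the second case $g(X)$ is taken from $f(X^-)$, and it need not belong to $f(X)$.

\subsection{Concrete categories}

We follow the definitions of \cite{McKay}. A \emph{concrete category} $\OO$ has a class of objects, each with an underlying set. Its morphisms are certain functions between these sets; they include the identities and are closed under composition. We take the underlying sets to be non-empty, and we write $u\in\gamma$ for an element of the object $\gamma$.

\begin{defn}
For a quasi-order $Q$, let $\OO(Q)$ be the class of pairs $(\gamma,c)$, where $\gamma$ is an object and $c:\gamma\to Q$. Put $(\gamma,c)\leq(\delta,d)$ if some morphism $\theta:\gamma\to\delta$ satisfies $c(u)\leq d(\theta(u))$ for all $u\in\gamma$.
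\begin{itemize}
\item $\OO$ \emph{preserves bqo} if $\OO(Q)$ is a bqo for every bqo $Q$.
\item A \emph{witnessing bad array} for a bad array $f:[M]^\omega\to\OO(Q)$ is a bad array $g:[N]^\omega\to Q$, with $N\subseteq M$, such that each $g(X)$ is the colour of an element of $f(X)$.
\item $\OO$ is \emph{well-behaved} if, for every quasi-order $Q$, every bad array in $\OO(Q)$ has a witnessing bad array.
\end{itemize}
\end{defn}

\subsection{Structured trees}

A \emph{tree} is a partial order with a least element, the \emph{root}, in which each vertex has a finite chain of predecessors. \emph{Successor} always means immediate successor. The \emph{subtree at} $v$ consists of the vertices $\geq v$.

\begin{defn}
A tree is \emph{$\OO$-structured} if each vertex $v$ that is not a leaf carries an object $\gamma_v$ and a bijection $u\mapsto v\con u$ from $\gamma_v$ onto the successors of $v$.

An \emph{embedding} of such trees is an injective map $\varphi$ that preserves meets and satisfies the following condition. For each vertex $v$ that is not a leaf, the function $\theta$ defined by
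\[
\varphi(v\con u)\geq\varphi(v)\con\theta(u)
\]
is a morphism from $\gamma_v$ to $\gamma_{\varphi(v)}$. If the vertices are coloured by a quasi-order, we also require the colour of $\varphi(v)$ to be at least that of $v$.
\end{defn}

These trees belong to the class $\mathcal{R}_\OO$ of rooted structured trees considered in \cite{McKay}. We impose no structural condition at leaves. Imposing one would leave our antichains intact.

\begin{remark}\label{Rk:Glue}
Suppose that $\OO$ has injective morphisms. Let $S$ and $T$ be coloured trees whose roots $s$ and $t$ are not leaves, and suppose that the colour of $s$ is at most that of $t$. Let $\theta:\gamma_s\to\gamma_t$ be a morphism such that, for every $u$, the subtree at $s\con u$ embeds into the subtree at $t\con\theta(u)$. Then these embeddings, together with $s\mapsto t$, form an embedding of $S$ into $T$.
\end{remark}

\section{Finitely coloured objects}\label{Sec:Easy}

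In this section and the next, $\OO$ has injective morphisms, and (\ref{C1})--(\ref{C4}) are the conditions of Theorem \ref{Thm:Converse}. Since $\Omega$ is a wqo, (\ref{C2}) implies (\ref{C1}).

\begin{lemma}\label{Lem:Select}
Let $F_0,F_1,\dots$ be finite subsets of a quasi-order. If their union is not a wqo, then there is a bad sequence $(q_n)_{n\in M}$ with $M$ infinite and $q_n\in F_n$.
\end{lemma}
\begin{proof}
Take a bad sequence in the union, and assign to each term an index $n$ such that the term lies in $F_n$. The terms are distinct, so each index is used finitely often. Pass to a subsequence on which the indices strictly increase.
\end{proof}

\begin{lemma}\label{Lem:34}
Conditions (\ref{C3}) and (\ref{C4}) are equivalent.
\end{lemma}
\begin{proof}
Assume (\ref{C3}), and let $(\gamma_n,c_n)_{n\in\omega}$ be a bad sequence of finitely coloured objects. The union of the sets $\range(c_n)$ cannot be a wqo. Lemma \ref{Lem:Select} gives a bad sequence $(q_n)_{n\in M}$ with $q_n\in\range(c_n)$, and $X\mapsto q_{\min X}$ is a witnessing bad array.

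Now assume (\ref{C4}). Suppose that $Q$ is a wqo and that $(\gamma_n,c_n)_{n\in\omega}$ is a bad sequence of finitely coloured objects of $\OO(Q)$. Let $g:[M_0]^\omega\to Q$ be a witnessing bad array. Given $M_k$, put $n_k=\min M_k$. By Theorem \ref{Thm:GP}, there is an infinite $M_{k+1}\subseteq M_k\setminus\{n_k\}$ such that $g(\{n_k\}\cup Y)$ has the same value $q_k$ for all $Y\in[M_{k+1}]^\omega$. For $k<l$ and $Y\in[M_{l+1}]^\omega$ we have
\[
q_k=g(\{n_k,n_l\}\cup Y)\not\leq g(\{n_l\}\cup Y)=q_l.
\]
So $(q_k)$ is a bad sequence in $Q$, a contradiction.
\end{proof}

\begin{lemma}\label{Lem:32}
Condition (\ref{C3}) implies (\ref{C2}).
\end{lemma}
\begin{proof}
We follow \cite{NW63}. Suppose that (\ref{C2}) fails for the wqo $Q$. Choose a bad sequence $(T_n)$ of finitary trees in which each $T_n$ has the least possible height, given the preceding terms. Let $F_n$ be a finite set of representatives for the subtrees at the successors of the root of $T_n$.

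The union $F$ of the $F_n$ is a wqo. Otherwise Lemma \ref{Lem:Select} gives a bad sequence $(S_n)_{n\in M}$ with $S_n\in F_n$. Let $m=\min M$. Each $S_n$ embeds into $T_n$, so $T_0,\dots,T_{m-1}$ followed by $(S_n)_{n\in M}$ is a bad sequence. This contradicts the choice of $T_m$.

Pass to a subsequence of $(T_n)$ along which the colours of the roots increase. None of its terms is a single vertex, as it would then embed into the next term. Colour each element $u$ of the object at the root by the representative of the corresponding subtree. This gives a sequence of finitely coloured objects of $\OO(F)$. By (\ref{C3}) it is not bad, and then by Remark \ref{Rk:Glue} neither is $(T_n)$.
\end{proof}

The construction in the next section needs large objects, so we treat the other case now.

\begin{lemma}\label{Lem:Bounded}
If the objects of $\OO$ have bounded finite size, then (\ref{C1}) implies (\ref{C3}).
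\end{lemma}
\begin{proof}
Let $Q$ be a wqo and let $(\gamma_n,c_n)_{n\in\omega}$ be a sequence in $\OO(Q)$. We may assume that all $\gamma_n$ have the same size $N$, and we enumerate each of them. Form a tree of height one whose root carries $\gamma_n$. Give the root the colour $(0,0,0,0,0)$ and the $i$th leaf the colour $(0,i,N-i,0,0)$.

An embedding between two of these trees sends the $i$th leaf to the $i$th leaf. So by (\ref{C1}) there is an infinite subsequence along which all the bijections that respect the enumerations are morphisms. Since $Q^N$ is a wqo, one of these morphisms increases colours.
\end{proof}

\section{Encoding bad sequences with structured trees}\label{Sec:Encoding}

In this section we prove the following theorem. Together with Section \ref{Sec:Easy}, it gives Theorem \ref{Thm:Converse}.

\begin{thm}\label{Thm:Antichain}
Suppose that for every $N\in\omega$ some object of $\OO$ has at least $N$ elements. Let $Q$ be a wqo, and let $(\gamma_n,c_n)_{n\in\omega}$ be a bad sequence of finitely coloured objects of $\OO(Q)$. Then there is an infinite antichain $(T_n)_{n\in\omega}$ of finitary $\Omega$-coloured $\OO$-structured trees.
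\end{thm}

\subsection{Addresses}

Let $W=\{w_r\mid r\in\omega\}$ be the set of colours used by the $c_n$, listed with repetitions if necessary. Fix a strictly increasing $H:\omega\to\omega$ such that
\[
\range(c_n)\subseteq\{w_r\mid r\leq H(n)\}\quad\text{for all }n.
\]
For $r\in\omega$, let $\beta(r)$ be the least $m$ with $r\leq H(m)$.

\begin{defn}
For $y\in W$ we define $p_0(y),p_1(y),\dots$ recursively. Let $p_i(y)$ be the least $r$ such that
\[
w_r\not\leq y\quad\text{and}\quad w_{p_j(y)}\not\leq w_r\text{ for all }j<i.
\]
If there is no such $r$, put $p_i(y)=\omega$ and $\ell(y)=i$, and stop. We call $(p_0(y),\dots,p_{\ell(y)}(y))$ the \emph{address} of $y$.
\end{defn}

The elements $w_{p_0(y)},w_{p_1(y)},\dots$ form a bad sequence, so the recursion does stop. The finite sequences $(r_0,\dots,r_{i-1})$ for which $w_{r_0},\dots,w_{r_{i-1}}$ is bad form a countable tree with no infinite branch. Let $\rho$ be its rank function. This takes countable ordinal values and strictly decreases under proper extension. For $i\leq\ell(y)$ put
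\[
\rho_i(y)=\rho\big(p_0(y),\dots,p_{i-1}(y)\big)+1.
\]
Then $\rho_0(y)>\rho_1(y)>\dots>\rho_{\ell(y)}(y)>0$.

The point of the next lemma is that the bound on $p_i(y)$ depends only on $x$.

\begin{lemma}\label{Lem:Address}
Suppose that $x=w_r$ and $x\not\leq y$. Then there is $i\leq\min\{\ell(x),\ell(y)\}$ such that $p_j(x)=p_j(y)$ for all $j<i$, $p_i(x)\neq p_i(y)$, and $p_i(y)\leq r$.
\end{lemma}
\begin{proof}
Suppose that the first $i$ terms of the two addresses agree and are finite. For $j<i$, the definition of $p_j(x)$ gives $w_{p_j(y)}=w_{p_j(x)}\not\leq w_r$. Also $w_r\not\leq y$. So $r$ is a candidate for $p_i(y)$, and $p_i(y)\leq r$.

In particular, if the next terms agree, then they are finite too. Since the address of $x$ ends with $\omega$, the addresses differ somewhere, and the first difference is as required.
\end{proof}

\subsection{The trees}

For each $y\in W$ fix an object $\lambda_y$ and distinct elements $e^y_0,\dots,e^y_{\ell(y)}$ of it. The tree $T_n$ has three kinds of vertices: \emph{main} vertices, \emph{list} vertices and \emph{padding} leaves. Each main vertex $s$ has a \emph{type} in $\{-1\}\cup\omega$ and a \emph{guard} $g(s)\leq\omega$.

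\begin{defn}\label{Defn:Tn}
The root of $T_n$ is a main vertex of type $n$ and guard $\omega$, and its colour is $(\omega+1,n,0,0,0)$. Main vertices of type $-1$ are leaves. Above a main vertex $s$ of type $m\geq0$ we add two levels as follows.
\begin{itemize}
\item The vertex $s$ carries $\gamma_m$. For $u\in\gamma_m$, the successor $s\con u$ is a list vertex of colour $(g(s),0,0,0,0)$. It carries $\lambda_y$, where $y=c_m(u)$.
\item For $i\leq\ell(y)$, the successor of $s\con u$ indexed by $e^y_i$ is a main vertex with guard $m$, called the \emph{$i$th entry} of $s\con u$. Write $p=p_i(y)$. If $p\leq H(m)$, the entry has type $\beta(p)-1$ and we put $o=H(\beta(p))-p$. Otherwise it has type $-1$ and we put $o=0$. Its colour is
\[
\big(g(s),\ \rho_i(y),\ p,\ o,\ \varepsilon\big),
\]
where $\varepsilon=1$ if its type is $-1$, and $\varepsilon=0$ otherwise.
\item All other successors of $s\con u$ are padding leaves of colour $(g(s),0,0,0,0)$.
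\end{itemize}
We call these two levels the \emph{layer} of $s$, and we repeat the construction at each entry.
\end{defn}

The entries in the layer of a vertex of type $m$ have type at most $m-1$, so $T_n$ has finite height. The subtree at $s\con u$ depends only on $s$ and $c_m(u)$, and $c_m$ has finite range. A list vertex has finitely many entries, and its padding leaves all have the same colour. Therefore $T_n$ is finitary.

\subsection{The trees form an antichain}

\begin{lemma}\label{Lem:NoMatch}
Let $s\in T_n$ and $t\in T_{n'}$ be main vertices of types $m$ and $m'$, where
\[
0\leq m<m'<g(s).
\]
Then no embedding of $T_n$ into $T_{n'}$ sends $s$ to $t$.
\end{lemma}
\begin{proof}
We use induction on $m$. Suppose that $\varphi$ is an embedding with $\varphi(s)=t$.

First we show that $\varphi$ skips no level in the layer of $s$. A vertex strictly above $t$ and outside the layer of $t$ lies in the layer of a main vertex strictly above $t$. Such a main vertex has guard at most $m'$. So the first coordinate of the colour of our vertex is at most $m'$, which is less than $g(s)$. Every vertex in the layer of $s$ has first coordinate $g(s)$. Hence $\varphi$ maps the layer of $s$ into the layer of $t$.

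Each layer has two levels, and every list vertex has a successor. It follows that $\varphi(s\con u)=t\con\theta(u)$ for a morphism $\theta:\gamma_m\to\gamma_{m'}$, and that $\varphi$ maps the successors of $s\con u$ to successors of $t\con\theta(u)$.

Our sequence of coloured objects is bad and $m<m'$. So there is $u\in\gamma_m$ such that
\[
x=c_m(u)\not\leq c_{m'}(\theta(u))=y.
\]
Write $x=w_r$ with $r\leq H(m)$, and take $i$ from Lemma \ref{Lem:Address}.

For $j\leq i$ we have $\rho_j(x)=\rho_j(y)$. The only successors of $t\con\theta(u)$ whose second coordinate is at least $\rho_j(y)$ are the entries numbered $0,\dots,j$. Since $\varphi$ is injective, induction on $j$ shows that it sends the $j$th entry of $s\con u$ to the $j$th entry of $t\con\theta(u)$, for all $j\leq i$. Let $s'$ and $t'=\varphi(s')$ be the two $i$th entries.

The third coordinates give $p_i(x)\leq p_i(y)$. With Lemma \ref{Lem:Address}, this yields
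\[
p_i(x)<p_i(y)\leq r\leq H(m)<H(m').
\]
So $s'$ has type $k=\beta(p_i(x))-1$ and $t'$ has type $k'=\beta(p_i(y))-1$, where $k\leq k'\leq m-1$. If $k=k'$, then the fourth coordinate of $s'$ is greater than that of $t'$, which is impossible. Hence $k<k'$, and in particular $k'\geq0$. The fifth coordinate of $t'$ is therefore $0$. So is that of $s'$, and thus $k\geq0$.

We now have $0\leq k<k'<m=g(s')$ and $\varphi(s')=t'$. This contradicts the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Antichain}]
Suppose that $T_n$ embeds into $T_{n'}$. Only the roots have first coordinate $\omega+1$, so the root is sent to the root, and the second coordinates give $n\leq n'$. The root has guard $\omega$, so Lemma \ref{Lem:NoMatch} excludes $n<n'$. Hence $n=n'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Converse}]
We have (\ref{C3})$\Leftrightarrow$(\ref{C4}) by Lemma \ref{Lem:34}, and (\ref{C3})$\Rightarrow$(\ref{C2})$\Rightarrow$(\ref{C1}) by Lemma \ref{Lem:32}. Finally (\ref{C1})$\Rightarrow$(\ref{C3}) follows from Lemma \ref{Lem:Bounded} if the objects have bounded finite size, and from Theorem \ref{Thm:Antichain} otherwise.
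\end{proof}

\section{A category that preserves bqo but is not well-behaved}\label{Sec:D}

Let $B=2^{<\omega}$, ordered by the initial segment relation. For $s\in B$, the \emph{cone} $[s]$ is the set of extensions of $s$, including $s$ itself. The following notion is familiar from the theory of Tukey types.

\begin{defn}
A map $\theta:B\to B$ is \emph{convergent} if for every $t\in B$ there is $s\in B$ such that $\theta([s])\subseteq[t]$. Let $\DD$ be the concrete category whose only object is $B$ and whose morphisms are the injective convergent maps.
\end{defn}

The identity is convergent, and so is the composite of two convergent maps. We write $c$ for the coloured object $(B,c)$.

\subsection{The category $\DD$ preserves bqo}

Fix a bqo $Q$ and a colouring $c:B\to Q$. We attach three invariants to $c$. First let
\[
I_c=\{q\in Q\mid q\leq c(u)\text{ for infinitely many }u\in B\},\qquad
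F_c=\{u\in B\mid c(u)\notin I_c\}.
\]
The set $I_c$ is downward closed. The set $F_c$ is finite: otherwise it contains an infinite sequence of distinct vertices with increasing colours, and the first of these colours lies in $I_c$. Let $\bar F_c\in Q^{<\omega}$ list the colours of the elements of $F_c$, in any order.

Next, for $s\in B$ let
\[
L_c(s)=\{q\in Q\mid q\leq c(u)\text{ for some }u\in[s]\}.
\]
Call $s$ \emph{$c$-stable} if $L_c(s')=L_c(s)$ for all $s'\in[s]$. The downward closed sets $L_c(s)$ decrease as $s$ is extended, and $Q$ is a wqo. Hence every vertex has a $c$-stable extension. Let $Z_c$ be the set of minimal $c$-stable vertices, which is an antichain, and put
\[
S_c=\{L_c(z)\mid z\in Z_c\}.
\]
Every $c$-stable vertex $s$ extends a member of $Z_c$, so $L_c(s)\in S_c$.

\begin{lemma}\label{Lem:Stable}
If $s$ is $c$-stable and $q\in L_c(s)$, then $q\leq c(u)$ for infinitely many $u\in[s]$. In particular $[s]\cap F_c=\emptyset$.
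\end{lemma}
\begin{proof}
The cones $[s\con0^k1]$, for $k\in\omega$, are pairwise disjoint. By stability each of them contains such a $u$.
\end{proof}

\begin{lemma}\label{Lem:Invariants}
Let $c,d:B\to Q$. If
\[
(\bar F_c,I_c,S_c)\leq(\bar F_d,I_d,S_d)\quad\text{in}\quad Q^{<\omega}\times\Dn(Q)\times\Up(\Dn(Q)),
\]
then $c\leq d$ in $\DD(Q)$.
\end{lemma}
\begin{proof}
Enumerate $B$ as $t_0,t_1,\dots$, and choose a $d$-stable $t'_k\in[t_k]$ for each $k$. Since $L_d(t'_k)\in S_d$ and $S_c\leq S_d$, there is $z_k\in Z_c$ with $L_c(z_k)\subseteq L_d(t'_k)$. Put $s_k=z_k\con0^k1$. As $Z_c$ is an antichain, the cones $[s_k]$ are pairwise disjoint. By Lemma \ref{Lem:Stable} they are disjoint from $F_c$.

For each $u\in B\setminus F_c$ we define a set $Y_u$ of permitted images. If $u\in[s_k]$, let
\[
Y_u=\{v\in[t'_k]\mid c(u)\leq d(v)\}.
\]
This is infinite by Lemma \ref{Lem:Stable}, since $c(u)\in L_c(z_k)\subseteq L_d(t'_k)$. If $u$ lies in no $[s_k]$, let $Y_u=\{v\in B\mid c(u)\leq d(v)\}$. This is infinite since $c(u)\in I_c\subseteq I_d$.

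Because $\bar F_c\leq\bar F_d$, there is an injection $\theta:F_c\to F_d$ that increases colours. Extend it to the remaining vertices one at a time, in order type $\omega$, choosing for each $u$ an unused element of $Y_u$. The resulting map is injective and increases colours. It satisfies $\theta([s_k])\subseteq[t_k]$ for every $k$, so it is convergent.
\end{proof}

\begin{thm}\label{Thm:Preserves}
$\DD$ preserves bqo.
\end{thm}
\begin{proof}
Let $Q$ be a bqo. An array has countable range, so we may assume that $Q$ is a set. By Lemma \ref{Lem:Invariants}, a bad array in $\DD(Q)$ gives a bad array in $Q^{<\omega}\times\Dn(Q)\times\Up(\Dn(Q))$. This product is a bqo by Theorem \ref{Thm:NW} and Lemma \ref{Lem:Powers}.
\end{proof}

\subsection{A bad sequence with no witness}

Rado's order $R$ consists of the pairs $(a,b)$ of natural numbers with $a<b$, where
\[
(a,b)\leq(a',b')\quad\text{iff}\quad(a=a'\text{ and }b\leq b')\ \text{ or }\ b<a'.
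\]
It is a wqo \cite{Rado}.

\begin{lemma}\label{Lem:Rado}
There is a bad sequence of finitely coloured objects in $\DD(R)$.
\end{lemma}
\begin{proof}
For $u\in B$, let $z(u)$ be the length of the longest initial segment of $u$ that consists of zeros. Put
\[
c_n(u)=\big(\min\{z(u),n\},\ n+1\big).
\]
Each $c_n$ has finite range. Let $m<n$, and let $\theta$ be convergent. Then $\theta(u)\in[0^{m+1}1]$ for some $u$, and so $c_n(\theta(u))=(m+1,n+1)$. On the other hand $c_m(u)=(a,m+1)$ for some $a\leq m$. Hence $c_m(u)\not\leq c_n(\theta(u))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Example}]
By Theorem \ref{Thm:Preserves}, $\DD$ preserves bqo. By Lemma \ref{Lem:Rado} it fails (\ref{C3}). So by Lemma \ref{Lem:34} it fails (\ref{C4}), and it is not well-behaved. The object $B$ is infinite, so Theorem \ref{Thm:Antichain} supplies the antichain.
\end{proof}

\section{Corollaries and conclusions}\label{Sec:Cors}

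We first record the partial converse to K\v{r}\'{i}\v{z}'s theorem.

\begin{cor}
Let $\OO$ have injective morphisms, and suppose that the $\OO$-structured trees preserve bqo. Then every bad sequence of finitely coloured objects of $\OO(Q)$ has a witnessing bad array, for every quasi-order $Q$.
\end{cor}
\begin{proof}
Since $\Omega$ is a bqo, (\ref{C1}) holds. Apply Theorem \ref{Thm:Converse}.
\end{proof}

The failure in Theorem \ref{Thm:Example} cannot be seen at any fixed height.

\begin{cor}
Let $\OO$ have injective morphisms and preserve bqo, and let $Q$ be a bqo. For each $d\in\omega$, the class $Q_d$ of $Q$-coloured $\OO$-structured trees of height at most $d$ is a bqo.
\end{cor}
\begin{proof}
We have $Q_0=Q$. A member of $Q_{d+1}$ is either a single coloured vertex, or is given by the colour of its root together with an element of $\OO(Q_d)$. By Remark \ref{Rk:Glue}, a bad array in $Q_{d+1}$ gives one in the disjoint union of $Q$ and $Q\times\OO(Q_d)$. By induction this is a bqo.
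\end{proof}

Once the height is unbounded, even well-foundedness is lost.

\begin{cor}
The partial order $(\mathcal{P}(\omega),\subseteq)$ embeds into the $\Omega$-coloured $\DD$-structured trees with no infinite chain.
\end{cor}
\begin{proof}
Let $(T_n)$ be the antichain of Definition \ref{Defn:Tn} for $\DD$. For $A\subseteq\omega$, let $S_A$ have a root that carries $B$. For $n\in A$, the subtree at the successor indexed by $0^n$ is $T_n$. All other successors are leaves. These leaves and the root have the least colour of $\Omega$.

If $A\subseteq A'$, then $S_A$ embeds into $S_{A'}$, using the identity morphism at the root. Conversely, an embedding of $S_A$ into $S_{A'}$ sends the root of each $T_n$ with $n\in A$ to a vertex with first coordinate $\omega+1$. That vertex is the root of some $T_m$ with $m\in A'$. Then $T_n\leq T_m$, so $n=m$.
\end{proof}

The colours can be absorbed into the category.

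\begin{cor}
There is a concrete category $\DD'$ with countable objects and injective morphisms that preserves bqo, and for which the uncoloured $\DD'$-structured trees of finite height are not wqo.
\end{cor}
\begin{proof}
Let the objects of $\DD'$ be the pairs $(\gamma,q)$, where $q\in\Omega$ and the underlying set $\gamma$ is $B$ or a fixed singleton. When $q\leq q'$, the morphisms from $(\gamma,q)$ to $(\gamma,q')$ are those of $\DD$ in the first case and the identity in the second. There are no other morphisms. Then $\DD'(Q)$ is the product of $\Omega$ with the disjoint union of $\DD(Q)$ and $Q$. Hence $\DD'$ preserves bqo.

In each $T_n$, add one new successor above every leaf, and let each old vertex carry the pair formed by its object (or the singleton) and its colour. An embedding between the new trees sends old vertices to old vertices, since these are the vertices that are not leaves. It therefore restricts to an embedding between the coloured trees, and the new trees form an antichain.
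\end{proof}

\begin{remark}
Theorem \ref{Thm:Example} rules out more than one implication. If a property of categories guarantees that their structured trees preserve bqo, then $\DD$ lacks that property, and so the property does not follow from preserving bqo.

McKay \cite{McKay} notes that Thomas worked with a weaker notion of well-behaved, equivalent to one of Louveau and Saint-Raymond \cite{LSR}, and reports that this notion passes to structured trees. On that account, Thomas's own form of the question also has a negative answer. None of our proofs uses the weaker notion.
\end{remark}

We end with the questions left open by the two limits mentioned in the introduction.
\begin{enumerate}
\item Let $\mathbb{P}$ be a class of partial orders of arbitrary cardinality, with all order embeddings as morphisms. If $\mathbb{P}$ preserves bqo, must it be well-behaved?
\item Let $\OO$ have injective morphisms. If the $\OO$-structured trees preserve bqo, must $\OO$ be well-behaved for all arrays and all colourings?
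\end{enumerate}

\end{document}
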